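\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rout}{\overline{\mathsf{R}}}
\newcommand{\Rin}{\underline{\mathsf{R}}}

\begin{document}

\title{\textbf{\Large The porous medium equation on Cartan--Hadamard manifolds.\\ A short proof of the large-time bounds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Grillo, Muratori and V\'azquez obtained matching upper and lower bounds for compactly supported solutions of the porous medium equation on Cartan--Hadamard manifolds whose curvature behaves like $-r^{2\mu}$, $\mu\le1$. We derive these bounds from one identity. If the free boundary of a radial barrier moves exactly by Darcy's law, the error in the pressure equation is a single integral whose sign can be read off. This treats supersolutions and subsolutions together, in every dimension $n\ge2$, and covers the quasi-hyperbolic range, the quasi-Euclidean range and both critical powers. For $-1<\mu\le1$ the same proof gives the exact leading constants in the decay rate and in the radius of the support.
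\end{abstract}

\section{Introduction and outline of results}

Let $M$ be a Cartan--Hadamard manifold of dimension $n\ge2$ and let $m>1$. We study the Cauchy problem
\begin{equation}\label{pme}
\begin{cases}
u_t=\Delta u^m & \text{in } M\times\mathbb{R}^+ ,\\
u(\cdot,0)=u_0 & \text{in } M ,
\end{cases}
\end{equation}
for a bounded, compactly supported datum $u_0\ge0$, $u_0\not\equiv0$. We fix a pole $o\in M$ and write $r=\operatorname{dist}(x,o)$ and $B_R=\{r<R\}$.

On hyperbolic space, V\'azquez \cite{V} found that $\|u(t)\|_\infty^{m-1}$ decays like $t^{-1}\log t$ and that the support grows logarithmically. Grillo, Muratori and V\'azquez \cite{GMV} then treated curvatures of order $-r^{2\mu}$, and found two regimes:

\smallskip
$\bullet$ In the \emph{quasi-hyperbolic} range $-1<\mu<1$, outside a ball $u^{m-1}$ lies between two functions of the form
\begin{equation}\label{ghp}
\frac{C}{t+t_0}\Big(\gamma\,[\log(t+t_0)]^{\frac{1-\mu}{1+\mu}}-r^{1-\mu}\Big)_+ ,
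\end{equation}
and a $\log\log$ variant holds for $\mu=1$. This \emph{global Harnack principle} is their main result \cite[Theorems 3.1--3.4]{GMV}.

$\bullet$ In the \emph{quasi-Euclidean} range $\mu\le-1$, the bounds are Euclidean Barenblatt profiles, in a dimension which depends on the curvature when $\mu=-1$ \cite[Theorems 6.1--6.4]{GMV}.

\smallskip
The barriers of \cite{GMV} join \eqref{ghp} to a parabola near $o$. The differential inequality is checked separately in the two regions, once for supersolutions and once for subsolutions, by adjusting four interdependent constants after an asymptotic analysis of the Jacobi equation. The power $\mu=1$ is reached by following these constants as $\mu\to1$. The range $\mu\le-1$ is reduced to a weighted Euclidean equation, with a separate discussion for $n=2$. Later work includes the case $\mu>1$ \cite{GMV2} and the survey \cite{Mu}. Recently Andreucci and Tedeev \cite{AT} extended the two-region construction to doubly nonlinear equations with exponential weights.

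Our purpose is to prove all eight theorems by one short computation.

\medskip
\noindent{\bf Notations.} We write $f\sim g$ if $f/g\to1$, and $f\approx g$ if $f/g$ eventually stays between two positive constants. The \emph{pressure} is
\[
p:=\tfrac{m}{m-1}\,u^{m-1}.
\]
Among balls centred at $o$, the smallest one containing $\operatorname{supp}u(t)$ has radius $\Rout(t)$, and the largest one contained in it has radius $\Rin(t)$. Results of \cite{GMV,GMV2} are numbered as in the arXiv versions.

\subsection{Description of the method}

Given a function $f\ge0$ and a number $\lambda>0$, we try the pressure
\[
P=\frac1{\lambda t}\bigg(\int_r^{\rho(t)}f(s)\rd s\bigg)_+ ,\qquad \lambda t\,\rho'=f(\rho).
\]
The second equation is Darcy's law: the front moves with speed $|\nabla P|$. Because of it, the two terms of the pressure equation which do not vanish at the front combine into $f(\rho)^2-f(r)^2=\int_r^\rho2ff'$, and the whole error becomes one integral, see \eqref{key}. Its sign is determined by a one-sided bound on $f'$ and a one-sided bound on $f(r)\Delta r$. Neither condition involves time or the solution. Hence the initial height and radius of the barrier remain free to be fitted to the datum, and each range of $\mu$ only calls for a choice of $f$.

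\medskip
\noindent{\bf Relation to earlier work.} The plan of combining radial barriers with Laplacian comparison is that of \cite{GMV}, and the shape of the bounds is due to \cite{V,GMV}. The pressure equation and Darcy's law are classical \cite{Vaz07}; on $\mathbb{R}^n$, with $f(s)=s$ and $\lambda=n(m-1)+2$, our $P$ is the Barenblatt pressure. Comparison for Riccati equations is classical as well \cite{EH}. Profiles with a corner at the pole, which we allow, occur in \cite{GMV2}. A related primitive, that of the volume-to-area ratio, measures the admissible growth of data in \cite{GMP2}. What we add is the use of identity \eqref{key} with a general $f$. None of the lemmas of \cite{GMV} is needed.

\medskip
\noindent{\bf Organization of the paper.} Section \ref{sec:pre} lists the standard tools. The quasi-hyperbolic results are stated in Section \ref{sec:qh} and proved in Section \ref{sec:qh-proof}. Sections \ref{sec:qe} and \ref{sec:qe-proof} do the same for the quasi-Euclidean ones. Section \ref{sec:com} contains some comments.

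\section{Preliminaries}\label{sec:pre}

\subsection{Solutions and comparison}\label{sec:sol}

By $u$ we mean the usual weak (energy) solution of \eqref{pme}; see \cite{Vaz07} and, on manifolds, \cite{GMP1}. It is nonnegative and bounded, belongs to $C([0,\infty);L^1(M))$, and is continuous for $t>0$ \cite{DB}. Inequalities at $t=0$ are meant almost everywhere.

We use the standard comparison principle in the following form (see \cite{Vaz07} and \cite[Section 2.1]{GMV2}). Let $T\ge0$ and let $U\ge0$ be continuous on $M\times[T,\infty)$. Assume that on bounded time intervals $U$ has compact support, $\nabla U^m$ is bounded and $U_t$ is bounded in $L^1(M)$. If $U$ is a \emph{supersolution}, that is $U_t\ge\Delta U^m$ in distributions, and $U(\cdot,T)\ge u(\cdot,T)$, then $U\ge u$ for $t\ge T$. For \emph{subsolutions} these three inequalities are reversed.

\subsection{Geometric preliminaries}\label{sec:geo}

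The function $r$ is smooth on $M\setminus\{o\}$, with $|\nabla r|=1$. We denote by $\mathrm{K}_\omega$ the sectional curvatures of planes containing $\nabla r$, and put $\mathrm{Ric}_o=\mathrm{Ric}(\nabla r,\nabla r)$. Each theorem below assumes one of the conditions
\begin{alignat}{2}
\mathrm{K}_\omega&\le-Q\,r^{2\mu} &\qquad&\text{in } M\setminus B_R , \label{K}\\
\mathrm{Ric}_o&\ge-(n-1)\,Q\,r^{2\mu} &&\text{in } M\setminus B_R , \label{Ric}
\end{alignat}
for some $Q,R>0$.

Let $w\ge0$ be smooth on $[0,\infty)$ and constant near $0$, and let $\psi''=w\psi$, $\psi(0)=0$, $\psi'(0)=1$. Then $\psi'\ge1$, and $h:=\psi/\psi'$ satisfies
\begin{equation}\label{riccati}
h'+wh^2=1,\qquad 0<h(s)\le s\quad\text{for } s>0 .
\end{equation}
The Laplacian comparison theorem \cite[Section 2]{GW} states that, with all inequalities holding on the whole of $M\setminus\{o\}$,
\begin{align}
\mathrm{K}_\omega\le-w(r)\quad&\Longrightarrow\quad h(r)\,\Delta r\ge n-1, \label{lap+}\\
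\mathrm{Ric}_o\ge-(n-1)\,w(r)\quad&\Longrightarrow\quad h(r)\,\Delta r\le n-1. \label{lap-}
\end{align}
The curvature is nonpositive and locally bounded. So under \eqref{K}, respectively \eqref{Ric}, we can and do fix a function $w$ which satisfies the hypothesis of \eqref{lap+}, respectively \eqref{lap-}, and equals $Qs^{2\mu}$ for $s\ge2R$.

\begin{lem}\label{lem:ric}
Let $b>0$ and let $f$ be locally Lipschitz on $[0,\infty)$.
\begin{enumerate}[\rm(i)]
\item If $f\ge b$ on $[0,b]$ and $f'+wf^2\ge1$ a.e.\ on $(b,\infty)$, then $f\ge h$.
\item If $f=0$ on $[0,b]$ and $f'+wf^2\le1$ a.e.\ on $(b,\infty)$, then $f\le h$.
\end{enumerate}
\end{lem}

\begin{proof}
On $[0,b]$ we have $0\le h\le b$. On $(b,\infty)$, by \eqref{riccati}, the derivative of $(f-h)\exp\int_b^s w\,(f+h)$ has the sign of $f'+wf^2-1$.
\end{proof}

\section{Statement of the quasi-hyperbolic results}\label{sec:qh}

Let $\mu\in(-1,1]$. For $a>0$ and $t\ge0$ define
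\[
\ell_a(t):=\big[(1+\mu)\,a\log(t+2)\big]^{\frac1{1+\mu}},\qquad
V_a(x,t):=\frac{a}{t+2}\bigg(\int_{r\vee1}^{\ell_a(t)}s^{-\mu}\rd s\bigg)_+ ,
\]
where $r\vee1=\max\{r,1\}$. Note that $V_a$ is nondecreasing in $a$. We also set
\[
a_*:=\frac1{(m-1)(n-1)\sqrt Q}\,.
\]

\begin{thm}[Upper bounds, $-1<\mu\le1$]\label{thm:up}
Assume \eqref{K}.
\begin{enumerate}[\rm(i)]
\item There is $a>0$ such that $p\le V_a$ in $M\times[0,\infty)$.
\item For every $a>a_*$ there is $T$ such that $p\le V_a$ in $M\times[T,\infty)$.
\end{enumerate}
\end{thm}

\begin{thm}[Lower bounds, $-1<\mu\le1$]\label{thm:low}
Assume \eqref{Ric}.
\begin{enumerate}[\rm(i)]
\item There is $a>0$ such that $p\ge V_a$ in $M\times[0,\infty)$.
\item For every $a\in(0,a_*)$ there is $T$ such that $p\ge V_a$ in $M\times[T,\infty)$.
\end{enumerate}
\end{thm}

\begin{cor}[Exact asymptotics]\label{cor}
If $\mu\in(-1,1]$ and $\mathrm{K}_\omega\sim-Qr^{2\mu}$ uniformly as $r\to\infty$, then as $t\to\infty$
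\[
\Rin(t)\sim\Rout(t)\sim\bigg[\frac{(1+\mu)\log t}{(m-1)(n-1)\sqrt Q}\bigg]^{\frac1{1+\mu}},
\qquad
\frac{\|p(t)-V_{a_*}(t)\|_\infty}{\|V_{a_*}(t)\|_\infty}\to0 .
\]
\end{cor}

\begin{rem}
Let us compare these statements with those of \cite{GMV}.
\begin{enumerate}[a)]
\item For $r\ge1$ we have
\[
V_a=\begin{cases}
\dfrac{a}{(1-\mu)(t+2)}\Big(\gamma\,[\log(t+2)]^{\frac{1-\mu}{1+\mu}}-r^{1-\mu}\Big)_+ & \text{if }\mu<1,\\[3mm]
\dfrac{a}{t+2}\Big(\eta+\frac12\log\log(t+2)-\log r\Big)_+ & \text{if }\mu=1,
\end{cases}
\]
with $\gamma=[(1+\mu)a]^{\frac{1-\mu}{1+\mu}}$ and $\eta=\frac12\log(2a)$. So parts (i) are the pointwise bounds of \cite[Theorems 3.1--3.4]{GMV}, with time shift $2$ and excluded ball $B_1$. Increasing or decreasing $a$, we may take $\eta>0$ in the upper bound and $\eta<0$ in the lower one.

\item The other assertions of those theorems follow. For large $t$ the upper bound gives $\|p(t)\|_\infty\le V_a(o,t)$ and $\Rout(t)\le\ell_a(t)$, and the lower one gives $\|p(t)\|_\infty\ge V_a(o,t)$ and $\Rin(t)\ge\ell_a(t)$. Here $\ell_a(t)\approx(\log t)^{\frac1{1+\mu}}$ and
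\[
V_a(o,t)\approx\frac{(\log t)^{\frac{1-\mu}{1+\mu}}}{t}\quad\text{if }\mu<1,\qquad
V_a(o,t)\approx\frac{\log\log t}{t}\quad\text{if }\mu=1 .
\]

\item The constant in Theorem \ref{thm:up}(i) depends only on $n,m,\mu,Q,R$, $\|u_0\|_\infty$ and $\Rout(0)$. The one in Theorem \ref{thm:low}(i) depends on $n,m,\mu,Q,R$, on a time at which $u$ is positive on a certain fixed closed ball, and on its minimum there. The same waiting time enters in \cite{GMV}. If $u_0\ge\delta$ on $B_\delta$, the proof controls the last two quantities by $n,m,\mu,Q,R,\delta$ and $\inf_{B_R}\mathrm{Ric}_o$.

\item Parts (ii) and Corollary \ref{cor} are not in \cite{GMV}. On $\mathbb{H}^n$ they agree with the constants of \cite{V}. For $\mu>1$ the number $a_*$ governs the spatial decay of the separable solution \cite[Theorem 2.2]{GMV2}.
\end{enumerate}
\end{rem}

\section{Proofs in the quasi-hyperbolic range}\label{sec:qh-proof}

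\subsection{The barriers}

Nothing in this subsection depends on $\mu$. Call $f:[0,\infty)\to[0,\infty)$ a \emph{slope} if it is locally Lipschitz, positive on some half-line $(s_0,\infty)$ with $s_0\ge0$, and $O(s)$ at infinity. Take $\sigma\in\mathbb{R}$ such that
\begin{equation}\label{lambda}
\lambda:=(m-1)(n-1)+(m+1)\,\sigma>0 .
\end{equation}
Given $\rho_0>s_0$ and $t_0>0$, define $\rho$, $P$ and $U$ for $t\ge t_0$ by
\begin{equation}\label{barrier}
\lambda t\,\rho'=f(\rho),\quad\rho(t_0)=\rho_0,\qquad
P=\frac{m}{m-1}\,U^{m-1}=\frac1{\lambda t}\bigg(\int_r^{\rho(t)}f(s)\rd s\bigg)_+ .
\end{equation}
Since $\int_{\rho_0}^{\rho(t)}\rd s/f(s)=\lambda^{-1}\log(t/t_0)$, the radius $\rho(t)$ exists for all $t\ge t_0$ and increases to $+\infty$. The function $P(\cdot,t)$ is positive exactly on $B_{\rho(t)}$.

\begin{lem}[Upper and lower barriers]\label{lem:bar}
For all $\rho_0>s_0$ and $t_0>0$, the function $U$ is a supersolution if
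\begin{equation}\label{super}
f'\ge\sigma\quad\text{and}\quad f(r)\,\Delta r\ge n-1\qquad\text{a.e.},
\end{equation}
and it is a subsolution if
\begin{equation}\label{sub}
f'\le\sigma\quad\text{and}\quad f(r)\,\Delta r\le n-1\qquad\text{a.e.}
\end{equation}
\end{lem}

\begin{proof}
In the region $0<r<\rho(t)$ we have $\nabla U^m=U\nabla P$ and
\[
U_t-\Delta U^m=\frac{U}{(m-1)P}\,\mathcal{L}P,\qquad
\mathcal{L}P:=P_t-|\nabla P|^2-(m-1)P\Delta P .
\]
With $I:=\int_r^\rho f$, definition \eqref{barrier} gives
\[
P_t=\frac{f(\rho)^2-\lambda I}{(\lambda t)^2},\qquad
|\nabla P|^2=\frac{f(r)^2}{(\lambda t)^2},\qquad
P\Delta P=-\frac{\big(f'(r)+f(r)\Delta r\big)I}{(\lambda t)^2}.
\]
As $f(\rho)^2-f(r)^2=\int_r^\rho2ff'$, we obtain almost everywhere
\begin{equation}\label{key}
\boxed{\;(\lambda t)^2\,\mathcal{L}P=\int_r^{\rho}f(s)\Big[2f'(s)+(m-1)\big(f'(r)+f(r)\Delta r\big)-\lambda\Big]\rd s .\;}
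\end{equation}
By \eqref{lambda}, the square bracket is nonnegative under \eqref{super} and nonpositive under \eqref{sub}.

It remains to see that the distribution $U_t-\Delta U^m$ has no singular part. At the front, $U$ and the flux $U\nabla P$ vanish continuously. Since $f(\rho)>0$, their first derivatives near it are $O\big((\rho-r)^{\frac1{m-1}-1}\big)$, which is integrable. Near the pole the flux is bounded, so its integral over $\partial B_\delta$ is $O(\delta^{n-1})\to0$, and $\Delta r=O(1/r)$ is integrable because $n\ge2$. These bounds also give the regularity required in Section \ref{sec:sol}.
\end{proof}

\begin{lem}[Comparison with the solution]\label{lem:fit}
Let $f$ be a slope and let \eqref{lambda} hold.
\begin{enumerate}[\rm(i)]
\item Under \eqref{super}, there are $\rho_0,t_0$ such that $p(\cdot,t)\le P(\cdot,t+t_0)$ for all $t\ge0$.
\item Under \eqref{sub}, there are $\rho_0,t_0,T_0$ such that $p(\cdot,t)\ge P(\cdot,t-T_0+t_0)$ for all $t\ge T_0$. Any $\rho_0>s_0$ and $T_0\ge0$ with $\inf_{B_{\rho_0}}u(\cdot,T_0)>0$ can be used.
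\end{enumerate}
\end{lem}

\begin{proof}
Once $\rho_0$ is chosen, $P(\cdot,t_0)$ is $1/t_0$ times a fixed continuous function, positive exactly on $B_{\rho_0}$. For (i), take $\rho_0>\max\{s_0,\Rout(0)\}$, then $t_0$ small, and apply the comparison principle. For (ii), if $\inf_{B_{\rho_0}}u(\cdot,T_0)>0$, take $t_0$ large and do the same.

We must still show that such a $T_0$ exists for a given $\rho_0$. As $u$ is continuous for $t>0$ and nontrivial, at some time it is bounded away from zero on a small ball with some centre $o'$. Every point of $M$ is a pole, and some $w$ satisfies the hypothesis of \eqref{lap-} around $o'$. By \eqref{riccati} and \eqref{lap-}, the corresponding $h$ is a slope with $s_0=0$ which satisfies \eqref{sub} around $o'$ with $\sigma=1$. By the first paragraph, $u$ then stays above a continuous barrier whose positivity sets exhaust $M$.
\end{proof}

\subsection{Upper and lower bounds: Theorems \ref{thm:up} and \ref{thm:low}}

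\begin{proof}[Proof of Theorems \ref{thm:up} and \ref{thm:low}]
Upper signs refer to Theorem \ref{thm:up} and lower signs to Theorem \ref{thm:low}.

\smallskip
\noindent$\bullet$ \textsc{Step 1: the slopes.} Let $g(s):=s^{-\mu}/\sqrt Q$, so that $wg^2=1$ for $s\ge2R$. Let $\eps\in(0,1)$ be small. Since $\mu>-1$, we can fix $b\ge2R$ with $|g'|\le\eps/2$ on $[b,\infty)$. For $s\ge b$ put
\begin{align*}
f_+(s)&:=\max\big\{(1+\eps)\,g(s),\ b-\eps(s-b)\big\},\\
f_-(s)&:=\min\big\{(1-\eps)\,g(s),\ \eps(s-b)\big\},
\end{align*}
and extend them to $[0,b]$ by the constants $f_+(b)\ge b$ and $f_-(b)=0$. Then $f_+'\ge-\eps$ and $f_-'\le\eps$ a.e., and on $(b,\infty)$
\[
f_+'+wf_+^2\ge-\eps+(1+\eps)^2\ge1,\qquad
f_-'+wf_-^2\le\eps+(1-\eps)^2\le1 .
\]
By Lemma \ref{lem:ric} and \eqref{lap+}--\eqref{lap-}, the slope $f_+$ satisfies \eqref{super} and the slope $f_-$ satisfies \eqref{sub}, with $\sigma=\mp\eps$ and $\lambda_\pm=(m-1)(n-1)\mp(m+1)\eps$. Moreover, as $0<g(s)=o(s)$, there is $b_1\ge1$ such that
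\begin{equation}\label{tail}
\frac{f_\pm(s)}{\lambda_\pm}=a_\pm\,s^{-\mu}\quad\text{for } s\ge b_1,\qquad
a_\pm:=\frac{1\pm\eps}{\lambda_\pm\sqrt Q}\,.
\end{equation}

\smallskip
\noindent$\bullet$ \textsc{Step 2: large times.} Let $a$ be as in (ii). Since $a_\pm\to a_*$ as $\eps\to0$, we fix $\eps$ so that $a_+<a$, respectively $a_->a$. By Lemma \ref{lem:fit}, for some constant $\tau$ and all large $t$, the function $P(\cdot,t+\tau)$ bounds $p(\cdot,t)$ from above, respectively from below.

By \eqref{tail}, eventually $t\rho'=a_\pm\rho^{-\mu}$, so $\rho^{1+\mu}=(1+\mu)\,a_\pm\log t+\text{const}$. Hence for large $t$ the radius $\rho(t+\tau)$ is smaller, respectively larger, than $\ell_a(t)$, and we may replace it by $\ell_a(t)$ in the bound. The bound then reads
\[
\frac1{t+\tau}\bigg(\int_r^{\ell_a(t)}\frac{f_\pm(s)}{\lambda_\pm}\rd s\bigg)_+
=\Big(\frac{a_\pm}{a}+o(1)\Big)V_a(x,t)\qquad\text{as } t\to\infty,
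\]
uniformly in $x$. Indeed, for $r\ge b_1$ the integral equals $a_\pm\int_{r\vee1}^{\ell_a(t)}s^{-\mu}\rd s$. For $r<b_1$ it differs from this quantity by $O(1)$, and this quantity tends to infinity uniformly because $\mu\le1$. This proves (ii).

\smallskip
\noindent$\bullet$ \textsc{Step 3: bounded times.} Fix one pair $(a,T)$ as in (ii), and recall that $V_a$ is nondecreasing in $a$. In the upper case, Lemma \ref{lem:fit}(i) shows that $p$ is bounded and compactly supported on $M\times[0,T]$. On that support $V_a\to\infty$ uniformly as $a\to\infty$, so (i) follows by increasing $a$. In the lower case, decrease $a$ until $\ell_a(T)\le1$. Then $V_a=0$ for $t\le T$, and (i) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $0<a'<a_*<a''$. For large $R$, conditions \eqref{K} and \eqref{Ric} hold with constants as close to $Q$ as we wish. Hence $V_{a'}\le p\le V_{a''}$ and $\ell_{a'}\le\Rin\le\Rout\le\ell_{a''}$ for large $t$. The difference $V_{a''}-V_{a'}$ is nonincreasing in $r$, so
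\[
\|p(t)-V_{a_*}(t)\|_\infty\le V_{a''}(o,t)-V_{a'}(o,t).
\]
Since $V_a(o,t)/V_{a_*}(o,t)\to(a/a_*)^{2/(1+\mu)}$, it suffices to let $a',a''\to a_*$.
\end{proof}

\section{Statement of the quasi-Euclidean results}\label{sec:qe}

Let $\mu\le-1$. Put $q:=1$ if $\mu<-1$ and $q:=(1+\sqrt{1+4Q})/2$ if $\mu=-1$. Define
\[
n_q:=1+q(n-1),\qquad\beta:=\frac1{2+n_q(m-1)},
\]
\[
Z_a(x,t):=\frac a{t+1}\Big(a\,(t+1)^{2\beta}-r^2\Big)_+ .
\]

\begin{thm}[Upper bounds, $\mu\le-1$]\label{thm:qe-up}
Assume \eqref{K}. There is $a>0$ such that $p\le Z_a$ in $M\times[0,\infty)$. Consequently $\|u(t)\|_\infty\le Ct^{-n_q\beta}$ and $\Rout(t)\le Ct^\beta$ for some $C>0$ and all large $t$.
\end{thm}

\begin{thm}[Lower bounds, $\mu\le-1$]\label{thm:qe-low}
Assume \eqref{Ric}. There are $a>0$ and $T\ge0$ such that $p\ge Z_a$ in $M\times[T,\infty)$. Consequently $\|u(t)\|_\infty\ge c\,t^{-n_q\beta}$ and $\Rin(t)\ge c\,t^\beta$ for some $c>0$ and all large $t$. If $u_0$ is bounded away from zero near $o$, one can take $T=0$.
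\end{thm}

\begin{rem}
Since $1-2\beta=n_q(m-1)\beta$, these are \cite[Theorems 6.1--6.4]{GMV}, with two corrections to the arXiv text. First, the power of $t$ in the estimates for the radius is misprinted there in the denominator. Second, the lower bound is stated there for all $t>0$. Letting $t\to0$ shows that this forces $u_0$ to be bounded away from zero near $o$, so for other data the waiting time $T$ cannot be avoided.
\end{rem}

\section{Proofs in the quasi-Euclidean range}\label{sec:qe-proof}

\begin{proof}[Proof of Theorems \ref{thm:qe-up} and \ref{thm:qe-low}]
Take $b=2R$ and $\sigma=1/q$, so that $q\lambda=1/\beta$. When $\mu=-1$ we have $1/q+Q/q^2=1$. Below, $c>0$ is the integration constant in the equation for $\rho$.

\smallskip
\noindent$\bullet$ \textsc{Upper barrier.} The slope $f(s)=b+s/q$ meets the conditions of Lemma \ref{lem:ric}(i), so it satisfies \eqref{super}. Here $\rho+qb=ct^\beta$, and
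\[
P=\frac\beta{2t}\Big(c^2t^{2\beta}-(r+qb)^2\Big)_+\le\frac\beta{2t}\big(c^2t^{2\beta}-r^2\big)_+ .
\]

\noindent$\bullet$ \textsc{Lower barrier, $\mu=-1$.} The slope $f(s)=(s-b)_+/q$ meets the conditions of Lemma \ref{lem:ric}(ii), so it satisfies \eqref{sub}. Here $\rho-b=ct^\beta$, and
\[
P=\frac\beta{2t}\Big(c^2t^{2\beta}-(r-b)_+^2\Big)_+\ge\frac\beta{2t}\big(c^2t^{2\beta}-r^2\big)_+ .
\]

\noindent$\bullet$ \textsc{Lower barrier, $\mu<-1$.} The slope $f=h$ satisfies \eqref{sub} by \eqref{riccati} and \eqref{lap-}, and $\psi(\rho)=ct^\beta$. Since $(\log\psi')'=wh\le s\,w(s)$ is integrable on $(0,\infty)$, we have $1\le\psi'\le L$ for some $L$. Thus $h(s)\ge s/L$ and $\rho\ge ct^\beta/L$, whence
\[
P\ge\frac\beta{2Lt}\big(L^{-2}c^2t^{2\beta}-r^2\big)_+ .
\]

Now apply Lemma \ref{lem:fit}. The ratio of the shifted time to $t+1$ stays between two positive constants. So $p\le Z_a$ for $t\ge0$ if $a$ is large, respectively $p\ge Z_a$ for $t\ge T:=T_0$ if $a$ is small.

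Finally, suppose that $u_0\ge\delta$ on $B_\delta$. Use Lemma \ref{lem:fit}(ii) once more, with $f=h$, $\sigma=1$, $\rho_0=\delta$ and starting time $0$. It gives a positive lower bound for $p$ on $B_{\delta/2}\times[0,T]$. For small $a$ and $t\le T$, the function $Z_a$ lies below that bound and is supported in $B_{\delta/2}$. Hence $p\ge Z_a$ for all $t\ge0$.
\end{proof}

\section{Comments and open problems}\label{sec:com}

\noindent$\bullet$ {\bf Superquadratic curvature.} In the proof of parts (ii) of Theorems \ref{thm:up} and \ref{thm:low}, the condition $\mu\le1$ was used only for $r<b_1$. For $\mu>1$ the same argument gives these bounds outside a fixed ball, where they have the shape found in \cite{GMV2}.

\medskip
\noindent$\bullet$ {\bf Weighted equations.} Sections 7 and 9 of \cite{GMV} develop a change of variables and apply it to weighted equations in $\mathbb{R}^n$. The bounds on manifolds no longer depend on that part of the paper, and we have not revisited it.

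\medskip
\noindent$\bullet$ {\bf Finer asymptotics.} On $\mathbb{H}^n$ the free boundary is located in \cite{V} beyond the leading order. Our slopes lose a factor $1\pm\eps$, so they give the leading order only. It would be interesting to know which rate of convergence of $r^{-2\mu}\mathrm{K}_\omega$ determines the next term.

\begin{thebibliography}{GMV2}

\bibitem[AT]{AT} D. Andreucci, A.F. Tedeev, \emph{A supersolution approach to doubly degenerate parabolic equations with weights}, arXiv:2512.20373.

\bibitem[DB]{DB} E. DiBenedetto, \emph{Continuity of weak solutions to a general porous medium equation}, Indiana Univ. Math. J. 32 (1983), 83--118.

\bibitem[EH]{EH} J.-H. Eschenburg, E. Heintze, \emph{Comparison theory for Riccati equations}, Manuscripta Math. 68 (1990), 209--214.

\bibitem[GW]{GW} R.E. Greene, H. Wu, \emph{Function Theory on Manifolds Which Possess a Pole}, Lecture Notes in Math. 699, Springer, 1979.

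\bibitem[GMP1]{GMP1} G. Grillo, M. Muratori, F. Punzo, \emph{The porous medium equation with measure data on negatively curved Riemannian manifolds}, J. Eur. Math. Soc. 20 (2018), 2769--2812; arXiv:1507.08883.

\bibitem[GMP2]{GMP2} G. Grillo, M. Muratori, F. Punzo, \emph{The porous medium equation with large data on Cartan--Hadamard manifolds under general curvature bounds}, arXiv:2202.08727.

\bibitem[GMV]{GMV} G. Grillo, M. Muratori, J.L. V\'azquez, \emph{The porous medium equation on Riemannian manifolds with negative curvature. The large-time behaviour}, Adv. Math. 314 (2017), 328--377; arXiv:1604.06126.

\bibitem[GMV2]{GMV2} G. Grillo, M. Muratori, J.L. V\'azquez, \emph{The porous medium equation on Riemannian manifolds with negative curvature: the superquadratic case}, Math. Ann. 373 (2019), 119--153; arXiv:1710.06399.

\bibitem[Mu]{Mu} M. Muratori, \emph{Some recent advances in nonlinear diffusion on negatively-curved Riemannian manifolds: from barriers to smoothing effects}, Boll. Unione Mat. Ital. 14 (2021), 69--97.

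\bibitem[V07]{Vaz07} J.L. V\'azquez, \emph{The Porous Medium Equation. Mathematical Theory}, Oxford University Press, 2007.

\bibitem[V15]{V} J.L. V\'azquez, \emph{Fundamental solution and long time behavior of the porous medium equation in hyperbolic space}, J. Math. Pures Appl. 104 (2015), 454--484.

\end{thebibliography}

\medskip
\noindent\emph{Mathematics Subject Classification}: 35B40, 35B51, 35K65, 58J35.

\noindent\emph{Keywords}: porous medium equation, Cartan--Hadamard manifolds, barriers, Darcy's law, global Harnack principle.

\end{document}
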